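\documentclass{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\su}{\mathsf{u}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Enumeration of accessibly pointed maps\\ with mixed faces in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouttier, Eynard and Lejeune counted the plane hypermaps with a mixed boundary in which a marked vertex can be reached from all the others. They found that the result does not depend on the order in which the two edge orientations occur along the boundary. We study the same problem when every face is arbitrarily oriented and the genus is arbitrary. In genus zero their formula extends, and the order is irrelevant in all faces at once. In positive genus the order matters. We give an exact relation for the exchange of two consecutive boundary edges, and we show that in genus $g\geq1$ the alternating sum over more than $4g-4+2n$ disjoint exchanges in $n$ faces vanishes. This bound is optimal for all $g$ and $n$. The proofs rest on a formula, valid in every genus, which expresses the numbers of these maps through cumulants of the eigenvalues of a Ginibre matrix.
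\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

A hypermap may be viewed as a map with oriented edges whose faces are bounded by directed cycles. A face which is exempted from this rule is called \emph{mixed}. Hypermaps with mixed boundaries are counted by the mixed traces of the two-matrix model. They were computed for the disk in~\cite{EO05} and, recursively, for all topologies in~\cite{EO08}. Alternating boundaries are studied in~\cite{BC21,BCE26,Che26}. In all these works the number of mixed faces is fixed. Letting it vary amounts to a two-matrix model with an arbitrary noncommutative potential, for which no general solution is known.

Using the slice decomposition of~\cite{AB25}, Bouttier, Eynard and Lejeune~\cite[Theorem~1]{BEL26} found a very simple formula for plane hypermaps with one mixed face and a marked \emph{accessible} vertex. It depends only on how many boundary edges point each way. The purpose of this paper is to find out what becomes of this formula, and of this symmetry, when the inner faces need not be directed and the map need not be planar.

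In the planar case, the closest earlier work besides~\cite{BEL26} is the bijection of Bouttier, Di Francesco and Guitter~\cite{BDG07} for Eulerian maps with blocked edges, which are also subject to an accessibility constraint. Doubling each edge of an oriented map by a blocked reverse edge produces such an object, and we expect that a face-by-face refinement of their mobiles would give another proof of Theorem~\ref{thm:planar} below. We take a different route, which works in every genus. It combines the Gaussian integrals over triangular matrices of Eynard and Prats Ferrer~\cite{EPF06} with an idea from the theory of $P$-partitions, where power sum coefficients detect the posets having a unique minimal element~\cite{AS21}.

\subsection{Basic definitions and notations}

An \emph{oriented map} is a connected graph with directed edges, cellularly embedded in a closed oriented surface. No condition is put on its faces. A vertex $v$ is \emph{accessible} if there is a directed path from every vertex to $v$, and \emph{co-accessible} if there is a directed path from $v$ to every vertex. A map with a marked accessible vertex is \emph{accessibly pointed}.

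Given a face with a marked corner, we follow its contour from that corner with the face on our right. We write $a$ for each edge followed forwards and $b$ for each edge followed backwards. This gives the \emph{word} $w$ of the face. Its \emph{content} is the pair $(|w|_a,|w|_b)$ of its numbers of letters $a$ and $b$. The plane hypermaps of~\cite{BEL26} are the plane oriented maps whose inner faces have words $a^d$ (white faces) or $b^d$ (black faces). Their $k$-alternating boundary corresponds to the outer word $a^{\ell_1^\bullet}b^{\ell_1^\circ}\cdots a^{\ell_k^\bullet}b^{\ell_k^\circ}$.

Let $W=(w_1,\ldots,w_n)$ be a list of $n\geq1$ words, seen as polygons with directed sides. The empty word stands for the map reduced to a vertex. A \emph{gluing} of $W$ is a bijection between the sides $a$ and the sides $b$, which are then identified arrow on arrow. Gluings exist only if $W$ is \emph{balanced}, that is, has the same number $E$ of letters of each kind. Connected gluings are the oriented maps with $n$ labelled faces, each with a marked corner, whose words are $w_1,\ldots,w_n$. In genus $g$ they have $V=E-n+2-2g$ vertices.

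We denote by $\alpha_g(W)$ the number of accessibly pointed gluings of $W$ of genus $g$, and we set
\[
 \alpha(W;N):=\sum_{g\geq0}\alpha_g(W)\,N^{E-n+1-2g},\qquad \alpha_{-1}:=0 .
\]
Disconnected gluings have no accessible vertex and never contribute. All quantities indexed by $W$ are extended multilinearly to linear combinations of words, and we write $[a,b]:=ab-ba$.

Finally, we introduce a variable $t_{[u]}$ for each nonempty word $u$ taken up to rotation. We let $A(w)$ be the generating function of accessibly pointed plane oriented maps with a marked outer corner and outer word $w$. The weight is $t$ per unmarked vertex and $t_{[u]}$ per inner face with word $u$. The face weights are collected in the \emph{commutative} series
\begin{equation}\label{eq:U}
 U(x,y):=\sum_{u\neq\emptyset}\frac{t_{[u]}}{|u|}\,x^{|u|_a}y^{|u|_b}=\sum_{p+q\geq1}U_{pq}\,x^py^q .
\end{equation}

\subsection{Main results}

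We begin with the planar case. Let $x(z)$ and $y(z)$ be the unique power series in the $U_{pq}$, with coefficients in $\Q[t,z,z^{-1}]$, such that
\begin{equation}\label{eq:xy}
 x(z)=tz+\big[\partial_yU(x(z),y(z))\big]_{\leq1},\qquad
 y(z)=z^{-1}+\big[\partial_xU(x(z),y(z))\big]_{\geq0}.
\end{equation}
The brackets keep the powers $z^i$ with $i\leq1$ and with $i\geq0$ respectively.

\begin{thm}\label{thm:planar}
For every word $w$ and arbitrary face weights,
\begin{equation}\label{eq:planar}
 A(w)=[z^0]\,x(z)^{|w|_a}\,y(z)^{|w|_b}.
\end{equation}
The number $\alpha_0(w_1,\ldots,w_n)$ does not change when the letters are permuted within each word.
\end{thm}

If only the words $a^d$ and $b^d$ have nonzero weight, then~\eqref{eq:xy} is the slice system of~\cite{AB25,BEL26} and~\eqref{eq:planar} is~\cite[Theorem~1]{BEL26}.

The symmetry fails as soon as $g=1$. Both gluings of $abab$ are planar, whereas $aabb$ can be glued into a torus with one vertex, so
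\begin{equation}\label{eq:counter}
 \alpha_1(abab)=0,\qquad\alpha_1(aabb)=1 .
\end{equation}
Our next two results say what replaces it. The first gives the exact effect of one exchange.

\begin{thm}\label{thm:exchange}
Let $g\geq0$, let $u$ be a word and let $W'=(w_2,\ldots,w_n)$ be a possibly empty list of words. Then
\begin{equation}\label{eq:exchange}
\begin{split}
 \alpha_g(u[a,b],W')={}&\sum_{u=u'au''}\big(\alpha_{g-1}(u',au'',W')-\alpha_{g-1}(u'a,u'',W')\big)\\
 &+\sum_{f=2}^n\ \sum_{w_f=v'av''}\alpha_g\big(w_2,\ldots,v'(ua-au)v'',\ldots,w_n\big).
\end{split}
\end{equation}
Moreover, $\alpha_g(W)$ does not change when all the words of $W$ are read backwards, nor when $a$ and $b$ are interchanged in all of them.
\end{thm}

The last assertion extends to every genus the reflection invariance observed in~\cite{BEL26}.

The second result concerns several simultaneous exchanges. We call \emph{word with $m$ commutators} a product $u_0[a,b]u_1\cdots[a,b]u_m$, where $u_0,\ldots,u_m$ are words. It is an alternating sum of $2^m$ words of the same content. We write $m_+:=\max(m,0)$.

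\begin{thm}\label{thm:order}
For $f=1,\ldots,n$, let $w_f$ be a word with $m_f$ commutators, the $m_f$ being not all zero. Then
\begin{equation}\label{eq:order}
 \alpha_g(w_1,\ldots,w_n)=0\qquad\text{whenever}\qquad\sum_{f=1}^n(m_f-2)_+>4g-4 .
\end{equation}
This is optimal: for all $g\geq1$ and $n\geq1$ we have, with $n$ arguments,
\begin{equation}\label{eq:sharp}
 \alpha_g\big([a,b]^{4g-2},[a,b]^2,\ldots,[a,b]^2\big)\neq0 .
\end{equation}
\end{thm}

For $g=0$ the inequality always holds, and we recover the symmetry of Theorem~\ref{thm:planar}. For $g\geq1$, the largest number of commutators that can be placed in $n$ faces without forcing $\alpha_g$ to vanish is exactly $4g-4+2n$, and further faces without commutators do not raise it. In particular, for hypermaps with one mixed boundary it is $4g-2$.

Theorems~\ref{thm:planar} and~\ref{thm:order} are deduced from a formula valid in every genus. In what follows, \emph{Gaussian} means centred complex Gaussian with $\Ex|\xi|^2=1$. For $\lambda\in\C^K$, let $D=\diag(\lambda)$, let $T$ be strictly upper triangular with independent Gaussian entries, and set
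\begin{equation}\label{eq:Phi}
 \Phi_W(\lambda):=\Ex\prod_{f=1}^n\Tr w_f(D+T,D^*+T^*).
\end{equation}
We will see that $\Phi_W$ is a polynomial, independent of $K$, in the power sums
\[
 P_{pq}:=\sum_i\lambda_i^p\bar\lambda_i^q\qquad(p,q\geq0).
\]
Its coefficients are given in Proposition~\ref{prop:power}. A \emph{Ginibre matrix} is a square matrix with independent Gaussian entries. Let $\K_N$ be the linear form which sends a monomial $P_{p_1q_1}\cdots P_{p_rq_r}$ to the joint cumulant of its $r$ factors, when $\lambda$ is the spectrum of an $N\times N$ Ginibre matrix.

\begin{thm}\label{thm:ginibre}
The values of $\K_N$ are polynomials in $N$, and for every balanced list $W$,
\begin{equation}\label{eq:ginibre}
 \alpha(W;N)=\partial_N\,\K_N(\Phi_W).
\end{equation}
Moreover, if $w_f$ has content $(p_f,q_f)$, then
\begin{equation}\label{eq:top}
 \partial_N\,\K_N(P_{p_1q_1}\cdots P_{p_nq_n})=\alpha_0(W)\,N^{E-n+1}+\text{terms of lower degree}.
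\end{equation}
\end{thm}

These cumulants are explicit finite sums, computed by Rider and Vir\'ag~\cite{RV07} in the proof of their central limit theorem; see also~\cite{BLS26}. Equation~\eqref{eq:top} gives a combinatorial meaning to all their leading coefficients. In other words, the normal matrix model with a general potential counts, at leading order, accessibly pointed planar maps. Accordingly, \eqref{eq:xy} is a formal version of the equations for the conformal map of the eigenvalue droplet in that model, for which see~\cite{WZ03,EM07}.

\subsection{Outline}

Section~\ref{sec:access} expresses accessibility through monotone colourings and proves the last assertion of Theorem~\ref{thm:exchange}. Theorem~\ref{thm:ginibre} is proved in Section~\ref{sec:genus} and Theorem~\ref{thm:planar} in Section~\ref{sec:planar}. Section~\ref{sec:exchange} contains the proofs of~\eqref{eq:exchange} and of Theorem~\ref{thm:order}.

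\section{Accessibility and monotone colourings}\label{sec:access}

Write $[s]:=\{1,\ldots,s\}$. A colouring $c$ of the vertices of a directed graph by $[s]$ is \emph{monotone} if $c(v)\leq c(v')$ for every edge $v\to v'$.

\begin{lem}\label{lem:incl}
The number of accessible vertices of a finite directed graph is
\[
 \sum_{\ell\geq1}(-1)^{\ell-1}\sum_c|c^{-1}(1)|,
\]
where $c$ runs over the monotone surjections onto $[\ell]$. Replacing $c^{-1}(1)$ by $c^{-1}(\ell)$ gives the number of co-accessible vertices.
\end{lem}

\begin{proof}
Call a set of vertices \emph{closed} if no edge enters it from outside. Fix a vertex $v$ and let $S$ be the set of vertices from which $v$ can be reached. It is the smallest closed set containing $v$. Setting $S_j=c^{-1}([j])$ identifies the monotone surjections with $c(v)=1$ with the chains $S\subseteq S_1\subsetneq\cdots\subsetneq S_\ell$ of closed sets ending with the whole vertex set.

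If $v$ is accessible there is a single chain, and $\ell=1$. Otherwise, removing $S_1$ when $S_1=S$, and inserting $S$ when $S_1\neq S$, is an involution which changes the parity of $\ell$. Summing over $v$ proves the first claim. The second follows by reversing the edges and the order of the colours.
\end{proof}

We are thus led to the \emph{colouring polynomial}
\[
 F_W(N_1,\ldots,N_s):=\sum_{\text{gluings of }W}\ \sum_{c\text{ monotone}}\ \prod_vN_{c(v)},
\]
where disconnected gluings are included. For positive integers $N_1,\ldots,N_s$, let $M$ be block upper triangular, with diagonal blocks of sizes $N_1,\ldots,N_s$ and independent Gaussian entries in and above these blocks. When the traces below are expanded, a side directed from a corner with index $i$ to a corner with index $j$ carries $M_{ij}$ or $\overline{M_{ij}}$, according to its letter. Wick's formula therefore gives
\begin{equation}\label{eq:wick}
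 F_W(N_1,\ldots,N_s)=\Ex\prod_{f=1}^n\Tr w_f(M,M^*).
\end{equation}

We use the following classical consequence of the Schur decomposition~\cite{Gin65,Meh04}. Let $G$ be an $N\times N$ Ginibre matrix, and let $\varphi$ be a polynomial in its entries and their conjugates which is invariant under unitary conjugation. Then $\Ex\,\varphi(G)=\Ex\,\varphi(D+T)$, with $D$ and $T$ as in~\eqref{eq:Phi}, where $\lambda$ is independent of $T$ and has the law
\begin{equation}\label{eq:law}
 \frac1{1!\,2!\cdots N!}\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_{i=1}^Ne^{-|\lambda_i|^2}\frac{\mathrm d^2\lambda_i}{\pi}
\end{equation}
of the spectrum of $G$.

\begin{lem}\label{lem:sym}
The function $\Phi_W(\lambda)$ is symmetric in the entries of $\lambda$, and
\begin{equation}\label{eq:schur}
 F_W(N_1,\ldots,N_s)=\Ex\,\Phi_W(\lambda^{(1)},\ldots,\lambda^{(s)}),
\end{equation}
where the $\lambda^{(j)}$ are the spectra of independent Ginibre matrices of sizes $N_j$. In particular $F_W$ is a symmetric polynomial.
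\end{lem}

\begin{proof}
The symmetry of $\Phi_W$ is contained in~\cite{EPF06}; here is a direct argument. Condition on $T_{i,i+1}=\xi$. The matrices
\[
 \begin{pmatrix}\lambda_i&\xi\\0&\lambda_{i+1}\end{pmatrix}\quad\text{and}\quad
 \begin{pmatrix}\lambda_{i+1}&\xi\\0&\lambda_i\end{pmatrix}
\]
are unitarily conjugate. Indeed, the first has a Schur form with the eigenvalues in the other order. The modulus of its off-diagonal entry is fixed by the Frobenius norm, and the phase can be adjusted by a diagonal unitary matrix. Performing this conjugation on the coordinates $i,i+1$ of $D+T$ exchanges $\lambda_i$ and $\lambda_{i+1}$. It acts unitarily on the remaining entries of $T$, so it preserves their law.

For~\eqref{eq:schur}, first average~\eqref{eq:wick} over the off-diagonal blocks. The result is invariant under a separate unitary conjugation of each diagonal block. We may therefore replace these blocks, one after the other, by their triangular forms.
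\end{proof}

\begin{prop}\label{prop:replica}
The quantity $F_W(N,\ldots,N)$, with $s$ arguments, is a polynomial in $s$ and $N$, and
\begin{equation}\label{eq:replica}
 \alpha(W;N)=\partial_N\,[s^1]\,F_W(N,\ldots,N).
\end{equation}
The same formula counts the gluings with a marked co-accessible vertex.
\end{prop}

\begin{proof}
For a sequence $\beta=(\beta_1,\ldots,\beta_\ell)$ of positive integers with sum $|\beta|$, let $f_\beta$ be the coefficient of $N_1^{\beta_1}\cdots N_\ell^{\beta_\ell}$ in $F_W(N_1,\ldots,N_\ell)$. It counts the gluings endowed with a monotone surjection whose fibres have sizes $\beta_1,\ldots,\beta_\ell$. Hence
\[
 F_W(N,\ldots,N)=\sum_\beta\binom s\ell f_\beta N^{|\beta|},\qquad
 \alpha(W;N)=\sum_\beta(-1)^{\ell-1}\beta_1f_\beta N^{|\beta|-1},
\]
the second equality being Lemma~\ref{lem:incl}. By Lemma~\ref{lem:sym}, $f_\beta$ is invariant under permutations of $\beta$. We may thus replace the factor $\beta_1$ by $\beta_\ell$, which gives the co-accessible count. We may also replace it by $|\beta|/\ell$, which gives~\eqref{eq:replica} since $[s^1]\binom s\ell=(-1)^{\ell-1}/\ell$.
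\end{proof}

Reversing all the edges interchanges the letters $a$ and $b$, and turns accessible vertices into co-accessible ones. So $\alpha_g$ is invariant under the interchange of $a$ and $b$. Taking the mirror image of the surface preserves accessibility, reverses the words and interchanges $a$ and $b$. Together these facts prove the last assertion of Theorem~\ref{thm:exchange}.

\section{Enumeration in arbitrary genus}\label{sec:genus}

\subsection{Partial gluings}

The power sums $P_{pq}$ are algebraically independent as functions on $\bigsqcup_K\C^K$. To see this, let $\lambda$ consist of $K_j$ copies of $z_j$ for several values $z_j$, so that $P_{pq}=\sum_jK_jz_j^p\bar z_j^q$. A polynomial relation between the $P_{pq}$ with $p,q\leq d$ extends from integer to complex values of the $K_j$. The functions $z^p\bar z^q$ are linearly independent, so the $z_j$ can be chosen such that these $P_{pq}$ take arbitrary values. Hence the relation is trivial.

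A \emph{partial gluing} $\sigma$ of $W$ matches some sides $a$ with as many sides $b$. We shrink each unmatched side to a point and glue the others; a polygon with no matched side becomes an isolated vertex. For a set $B$ of vertices of the resulting map, let $p_B$ and $q_B$ be the numbers of sides $a$ and $b$ shrunk to a vertex of $B$.

For a set partition $\tau$ of the vertices, let $\rho_\sigma(\tau)$ be the proportion of the total orders on its blocks for which every edge goes strictly upwards. We write $\tau\leq\tau'$ if $\tau$ refines $\tau'$, and $\operatorname{Mob}$ for the M\"obius function of this order. For $J\subseteq[n]$ we denote by $W_J$ the corresponding sublist of $W$. Finally, let $\Psi_W(\lambda)$ be the joint cumulant, with respect to $T$, of the $n$ traces in~\eqref{eq:Phi}.

\begin{prop}\label{prop:power}
We have
\begin{equation}\label{eq:power}
 \Phi_W=\sum_{\pi}\prod_{J\in\pi}\Psi_{W_J},\qquad
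 \Psi_W=\sum_{\sigma}\ \sum_{\tau\leq\tau'}\rho_\sigma(\tau)\operatorname{Mob}(\tau,\tau')\prod_{B\in\tau'}P_{p_Bq_B},
\end{equation}
where $\pi$ runs over the set partitions of $[n]$ and $\sigma$ over the connected partial gluings of $W$.
\end{prop}

\begin{proof}
The first equality is the relation between moments and cumulants. Together with Lemma~\ref{lem:sym} and induction on $n$, it shows that $\Psi_W$ is symmetric.

In each trace, choose for every letter either its diagonal part or its triangular part, and pair the triangular parts by Wick's formula. This gives
\[
 \Psi_W(\lambda)=\sum_{\sigma\text{ connected}}\ \sum_c\ \prod_v\lambda_{c(v)}^{p_v}\bar\lambda_{c(v)}^{q_v},
\]
where $c$ runs over the colourings by $[K]$ which increase strictly along every edge. We now average over all permutations of $\lambda$. The inner sum becomes a sum over all colourings, in which a colouring whose partition into fibres is $\tau$ has weight $\rho_\sigma(\tau)$. By M\"obius inversion, the sum of the above product over the colourings with partition exactly $\tau$ is $\sum_{\tau'\geq\tau}\operatorname{Mob}(\tau,\tau')\prod_{B\in\tau'}P_{p_Bq_B}$.
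\end{proof}

Consider a monomial $P_{p_1q_1}\cdots P_{p_rq_r}$ occurring in $\Psi_{W_J}$ or $\Phi_{W_J}$. All the partial gluings producing it have the same number $e$ of edges, namely the number of letters $a$ in $W_J$ minus $p_1+\cdots+p_r$. We define its \emph{defect} as
\[
 \delta:=e+r-|J| .
\]
It is additive over the factors of the first formula in~\eqref{eq:power}.

A monomial of $\Psi_{W_J}$ with $e=0$ is called \emph{trivial}. It occurs only when $J$ is a singleton, and it has $r=1$ and $\delta=0$. A partial gluing with a loop has $\rho_\sigma=0$. So a nontrivial monomial of $\Psi_{W_J}$ comes from a map all of whose faces have degree at least $2$. This gives $e\geq|J|$, hence $\delta\geq1$. Consequently
\begin{equation}\label{eq:triang}
 \Phi_W=P_{p_1q_1}\cdots P_{p_nq_n}+\big(\text{monomials with }e\geq1\text{ and }\delta\geq1\big),
\end{equation}
where $(p_f,q_f)$ is the content of $w_f$.

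\subsection{Proof of Theorem~\ref{thm:ginibre}}

Take $N_1=\cdots=N_s=N$ in~\eqref{eq:schur}. Each $P_{pq}$ is then a sum of $s$ independent copies of the same statistic, so all joint cumulants are multiplied by $s$. The expectation of a monomial is a sum, over the set partitions of its factors, of products of cumulants. Only the partition with one block is linear in $s$. Therefore $[s^1]F_W(N,\ldots,N)=\K_N(\Phi_W)$. By Proposition~\ref{prop:replica}, this is a polynomial in $N$ and~\eqref{eq:ginibre} holds.

We next show, by induction on $E=p_1+\cdots+p_n$, that
\begin{equation}\label{eq:degree}
 \K_N(P_{p_1q_1}\cdots P_{p_nq_n})\ \text{ is a polynomial in $N$ of degree at most }E-n+2 .
\end{equation}
If $\sum_f q_f\neq E$, the cumulant vanishes by rotation invariance of~\eqref{eq:law}. Otherwise, choose a list $W$ with contents $(p_f,q_f)$. The induction hypothesis applies to the monomials with $e\geq1$ in~\eqref{eq:triang}. Their images under $\K_N$ have degree at most
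\begin{equation}\label{eq:defect}
 (E-e)-r+2=E-n+2-\delta<E-n+2 .
\end{equation}
On the other hand, $\K_N(\Phi_W)$ has no constant term since every gluing has a vertex, and its derivative is $\alpha(W;N)$. So it has degree at most $E-n+2$. This proves~\eqref{eq:degree}. Comparing the coefficients of $N^{E-n+1}$ in~\eqref{eq:ginibre} then gives~\eqref{eq:top}. \qed

\medskip
The bound~\eqref{eq:defect} also yields the following lemma, which is the basis of Theorem~\ref{thm:order}.

\begin{lem}\label{lem:defect}
In~\eqref{eq:ginibre}, only the monomials of $\Phi_W$ with defect $\delta\leq2g$ contribute to $\alpha_g(W)$.
\end{lem}

\section{Enumeration in the planar case}\label{sec:planar}

The left-hand side of~\eqref{eq:top} depends only on the contents of the words. This proves the second assertion of Theorem~\ref{thm:planar}. We now establish~\eqref{eq:planar} by the method of orthogonal polynomials~\cite{BIZ80}. Both sides equal $1$ when $w$ is empty, so we assume that its content $(p,q)$ is nonzero.

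\subsection{Reduction to a ratio of partition functions}

A plane map with a marked outer corner has no automorphism. If its inner words are $u_1,\ldots,u_n$, there are $n!\prod_i|u_i|$ ways to label the inner faces and to mark a corner in each. By~\eqref{eq:U} and the symmetry just proved,
\[
 A(w)=\sum_{n\geq0}\frac1{n!}\sum_{(p_i,q_i)_{i\leq n}}
 \alpha_0(w,a^{p_1}b^{q_1},\ldots,a^{p_n}b^{q_n})\,t^{V-1}\prod_{i=1}^nU_{p_iq_i}.
\]
From now on we treat the coefficients of $U$ as independent variables. Let $Z_N$ be the expectation of $\exp\sum_iU(\lambda_i,\bar\lambda_i)$ under~\eqref{eq:law}, as a formal power series in them. Then
\[
 \frac{\partial\ln Z_N}{\partial U_{pq}}=\sum_{n\geq0}\frac1{n!}\sum_{(p_i,q_i)_{i\leq n}}
 \K_N(P_{pq}P_{p_1q_1}\cdots P_{p_nq_n})\prod_{i=1}^nU_{p_iq_i}.
\]
Give degree $1$ to $N$ and $t$, and degree $1-(i+j)/2$ to $U_{ij}$. By Euler's relation, $A(w)$ is homogeneous of degree $(p+q)/2$. A derivative and a finite difference have the same leading term, so~\eqref{eq:top} shows that
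\begin{equation}\label{eq:ratio}
 \frac{\partial}{\partial U_{pq}}\ln\frac{Z_{N+1}}{Z_N}=A(w)\big|_{t=N}+\text{terms of lower degree}.
\end{equation}

\subsection{Orthogonal polynomials}

For a polynomial $\varphi$ in one complex variable $\lambda$ and its conjugate, define the formal series
\[
 \langle\varphi\rangle:=\int_\C\varphi\,e^{-|\lambda|^2+U(\lambda,\bar\lambda)}\frac{\mathrm d^2\lambda}\pi .
\]
At $U=0$ we have $\langle\lambda^i\bar\lambda^j\rangle=i!\,\delta_{ij}$. Hence there are unique monic polynomials $Q_k(\lambda)$ and $\tilde Q_k(\bar\lambda)$ of degree $k$ such that $\langle Q_k\tilde Q_j\rangle=h_k\delta_{kj}$, and the $h_k$ are invertible. Expanding the two Vandermonde determinants of~\eqref{eq:law} on these bases gives $Z_N=\prod_{k<N}h_k/k!$.

Let $\{\varphi\}$ be the matrix with entries $\langle\varphi\,Q_k\tilde Q_j\rangle/h_k$, for $k,j\geq0$, and set $X=\{\lambda\}$ and $Y=\{\bar\lambda\}$. By orthogonality,
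\[
 \lambda Q_k=\sum_{l\leq k+1}X_{kl}\frac{h_k}{h_l}Q_l,\qquad
 \bar\lambda\tilde Q_j=\sum_{l\leq j+1}Y_{lj}\tilde Q_l .
\]
Thus $X_{kl}=0$ for $l>k+1$, $Y_{lj}=0$ for $l>j+1$, and $Y_{j+1,j}=1$. The same expansions give $\{\lambda\varphi\}=X\{\varphi\}$ and $\{\varphi\bar\lambda\}=\{\varphi\}Y$, so that $\{\lambda^i\bar\lambda^j\}=X^iY^j$. The derivatives of $Q_N$ and $\tilde Q_N$ with respect to $U_{pq}$ are polynomials of degree less than $N$. Therefore
\begin{equation}\label{eq:diag}
 \frac{\partial}{\partial U_{pq}}\ln\frac{Z_{N+1}}{Z_N}=\frac{\partial\ln h_N}{\partial U_{pq}}=(X^pY^q)_{NN}.
\end{equation}

Integration by parts reads $\langle(\lambda-\partial_yU)\varphi\rangle=\langle\partial_{\bar\lambda}\varphi\rangle$ and $\langle(\bar\lambda-\partial_xU)\varphi\rangle=\langle\partial_\lambda\varphi\rangle$. With $\varphi=Q_k\tilde Q_l$, it yields the remaining entries:
\begin{equation}\label{eq:string}
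\begin{aligned}
 X_{kl}&=(k+1)\delta_{l,k+1}+\sum_{i,j}j\,U_{ij}\,(X^iY^{j-1})_{kl}&&(l\leq k+1),\\
 Y_{kl}&=\sum_{i,j}i\,U_{ij}\,(X^{i-1}Y^j)_{kl}&&(l\geq k).
\end{aligned}
\end{equation}

It remains to extract the leading terms. Say that a matrix has \emph{order} $\omega$ if, for each monomial $\mathbf U$ in the $U_{ij}$, the coefficient of $\mathbf U$ is a band matrix whose entry $(k,k+d)$ is, for large $k$, a polynomial in $k$ of degree at most $\omega+d/2-\deg\mathbf U$. Its \emph{symbol} is obtained by keeping the term of exactly this degree, replacing $k$ by $t$, multiplying by $z^d\mathbf U$, and summing over $d$ and $\mathbf U$. A shift of $k$ by a constant only affects lower terms. Hence, in a product of matrices, orders add and symbols multiply.

At $U=0$, both $X$ and $Y$ have order $1/2$, with symbols $tz$ and $z^{-1}$. If $X$ and $Y$ have order $1/2$, then so do $U_{ij}X^iY^{j-1}$ and $U_{ij}X^{i-1}Y^j$. By induction on the number of factors of $\mathbf U$, the equations~\eqref{eq:string} show that $X$ and $Y$ have order $1/2$ and that their symbols satisfy~\eqref{eq:xy}. The part of degree $(p+q)/2$ of~\eqref{eq:diag} is therefore $[z^0]x(z)^py(z)^q$, taken at $t=N$. Comparison with~\eqref{eq:ratio} completes the proof of Theorem~\ref{thm:planar}. \qed

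\begin{rem}
We will need the case of two faces. Let $p+p'=q+q'$ and $d=p'-q'$. At $t=1$ and at first order in $U_{p'q'}$, the system~\eqref{eq:xy} gives
\[
 x=z+q'\,U_{p'q'}\,[z^{d+1}]_{\leq1},\qquad y=z^{-1}+p'\,U_{p'q'}\,[z^{d-1}]_{\geq0}.
\]
The coefficient of $U_{p'q'}$ in $[z^0]x^py^q$ is thus $pq'$ if $d\leq0$, and $p'q$ if $d\geq1$. Since $pq'-p'q=-d(p+p')$, we obtain
\begin{equation}\label{eq:two}
 \alpha_0(a^pb^q,a^{p'}b^{q'})=\max(pq',p'q).
\end{equation}
Both sides vanish if one of the words is empty. Through~\eqref{eq:top}, this agrees with the limiting covariance found in~\cite{RV07}.
\end{rem}

\section{Exchanging letters in higher genus}\label{sec:exchange}

\subsection{The exchange relation}

By Proposition~\ref{prop:replica}, any linear relation between the polynomials $F_W$, valid for all block sizes, also holds for the $\alpha(W;N)$. We derive one by Gaussian integration by parts in~\eqref{eq:wick}.

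For two indices, write $i\preceq j$ if the block of $i$ does not come after that of $j$, and $i\prec j$ if it comes strictly before. Let $\sA$ and $\sB$ be matrices of indeterminates. For a polynomial $\varphi$ in their entries, $\Ex\,\varphi$ stands for the expectation at $(\sA,\sB)=(M,M^*)$. When $k\preceq l$ we have
\[
 \Ex(\sB_{lk}\varphi)=\Ex\frac{\partial\varphi}{\partial\sA_{kl}},\qquad
 \Ex(\sA_{kl}\varphi)=\Ex\frac{\partial\varphi}{\partial\sB_{lk}} .
\]
Let $\se_{ij}$ be the matrix units. Let $L_{ij}$ be the derivation which sends $(\sA,\sB)$ to $([\se_{ij},\sA],0)$, and $R_{ij}$ the one which sends it to $(0,[\se_{ij},\sB])$. Observe that
\[
 [\sA,\sB]_{ji}=\Tr([\se_{ij},\sA]\sB)=-\Tr([\se_{ij},\sB]\sA).
\]
If $i\preceq j$, then $[\se_{ij},M]$ is block upper triangular, and we integrate by parts using the first expression. If $j\prec i$, then $[\se_{ij},M^*]$ is block lower triangular, and we use the second. This gives
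\begin{equation}\label{eq:ipp}
 \Ex\big([\sA,\sB]_{ji}\,\varphi\big)=
 \begin{cases}\Ex(L_{ij}\varphi)+\delta_{ij}\,\nu_i\,\Ex\,\varphi&\text{if }i\preceq j,\\
 -\Ex(R_{ij}\varphi)&\text{if }j\prec i.\end{cases}
\end{equation}
Here $\nu_i:=\#\{l:i\prec l\}-\#\{k:k\prec i\}$ comes from the identity
\[
 \sum_{k\preceq l}\frac{\partial[\se_{ij},\sA]_{kl}}{\partial\sA_{kl}}=\delta_{ij}\,\nu_i .
\]

We apply~\eqref{eq:ipp} to $\varphi=\su_{ij}\Theta$, where $\su=u(\sA,\sB)$ and $\Theta=\prod_{f\geq2}\Tr w_f(\sA,\sB)$. The derivation $L_{ij}+R_{ij}$ is an infinitesimal conjugation. It kills $\Theta$ and sends $\su$ to $[\se_{ij},\su]$, so that
\[
 -R_{ij}\varphi=L_{ij}\varphi+(\su_{ii}-\su_{jj})\Theta .
\]
We now sum over $i$ and $j$. Since $\sum_{j\prec i}(\su_{ii}-\su_{jj})=-\sum_i\nu_i\su_{ii}$, all the terms which depend on the blocks cancel, and we are left with
\[
 \Ex\big(\Tr(\su[\sA,\sB])\,\Theta\big)=\Ex\sum_{i,j}L_{ij}(\su_{ij}\Theta).
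\]
When the derivation acts on $\su$, it produces
\[
 \sum_{i,j}L_{ij}\su_{ij}=\sum_{u=u'au''}\big(\Tr\su'\,\Tr(\sA\su'')-\Tr(\su'\sA)\Tr\su''\big).
\]
When it acts on $\Theta$, it produces $\sum_{i,j}\su_{ij}L_{ij}\Theta$, which replaces in turn each letter $\sA$ of $\Theta$ by $[\su,\sA]$.

This is a linear relation between colouring polynomials, hence between the $\alpha(\,\cdot\,;N)$. On its right-hand side there is one edge less than on the left. The terms of the first kind have one more face, so the same power of $N$ corresponds to genus $g-1$. Those of the second kind have one face less, so it corresponds to genus $g$. This is~\eqref{eq:exchange}, and Theorem~\ref{thm:exchange} is proved. \qed

\subsection{Vanishing of iterated differences}

Let $w_f$ be a word with $m_f$ commutators, for $f=1,\ldots,n$. All the words in its expansion have the same content, so defects are well defined and Lemma~\ref{lem:defect} applies. For $J\subseteq[n]$, set
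\[
 \mu_J:=\sum_{f\in J}(m_f-2)_+ .
\]

\begin{lem}\label{lem:comm}
If $m_f\geq1$ for some $f\in J$, then $\Psi_{W_J}$ has no trivial monomial. Every nontrivial monomial of $\Psi_{W_J}$, with $r$ factors, satisfies
\begin{equation}\label{eq:b1}
 \delta\geq r+\mu_J/2 .
\end{equation}
If $r=1$, it satisfies moreover
\begin{equation}\label{eq:b2}
 \delta\geq1+\sum_{f\in J}(m_f-1)_+ .
\end{equation}
\end{lem}

\begin{proof}
The monomials with a given value of $e$ form the part of the cumulant $\Psi_{W_J}$ which has total degree $2e$ in $T$ and $T^*$. Split each trace $\Tr w_f$ into its homogeneous components in $(T,T^*)$. Since $D$ and $D^*$ commute,
\begin{equation}\label{eq:comm}
 [D+T,D^*+T^*]=[D,T^*]+[T,D^*]+[T,T^*].
\end{equation}
So the components of degree less than $m_f$ vanish, which proves the first claim.

The component of degree $1$ always vanishes, being a sum of traces of strictly triangular matrices. The component of degree $0$ is deterministic. It can contribute to the cumulant only when $J=\{f\}$, and it then gives the trivial monomial. Hence a nontrivial monomial has $2e\geq\sum_{f\in J}\max(m_f,2)$, which is~\eqref{eq:b1}.

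To isolate the monomials with $r=1$, take all $K$ entries of $\lambda$ equal to the same number $\zeta$. Then $P_{pq}=K\zeta^p\bar\zeta^q$. So the coefficient of $P_{pq}$ in $\Psi_{W_J}$ is the coefficient of $K^1\zeta^p\bar\zeta^q$ in this evaluation. But $D$ is now scalar, and~\eqref{eq:comm} reduces to $[T,T^*]$. The previous argument then gives $2e\geq\sum_{f\in J}\max(2m_f,2)$, which is~\eqref{eq:b2}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:order}]
Write $\mu=\mu_{[n]}$ and assume $\mu>4g-4$. By Lemma~\ref{lem:defect}, it is enough to show that every monomial of $\Phi_W$ has defect $\delta>2g$. Such a monomial is a product of monomials of the $\Psi_{W_J}$, for $J$ in a partition of $[n]$. Call their defects $\delta_J$. We always have $\delta_J\geq\mu_J/2$, by~\eqref{eq:b1} for nontrivial factors and because $\mu_J=0$ for trivial ones.

If $\mu=0$, then $g=0$. Some $m_f$ is positive, so some factor is nontrivial and $\delta\geq1$.

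If $\mu>0$, choose a block $J$ with $\mu_J>0$. We claim that $\delta_J\geq2+\mu_J/2$. For $r\geq2$ this follows from~\eqref{eq:b1}. For $r=1$ it follows from~\eqref{eq:b2}, since $\sum_{f\in J}(m_f-1)_+\geq\mu_J+1$. Summing over all the blocks gives $\delta\geq2+\mu/2>2g$.
\end{proof}

\subsection{Optimality}

At the threshold, the alternating sum can be evaluated. Let $\theta(k_1,\ldots,k_n)$ be the number of ways to pair the sides of $n$ labelled polygons, with $2k_1,\ldots,2k_n$ labelled and undirected sides, so as to obtain an orientable map with two vertices and no loop. Such a map is necessarily connected.

\begin{prop}\label{prop:extremal}
Let $k_1,\ldots,k_n$ be positive integers whose sum $\ell$ equals $2g-2+n$ and is at least $2$. Then
\begin{equation}\label{eq:extremal}
 \alpha_g\big([a,b]^{2k_1},\ldots,[a,b]^{2k_n}\big)=-\ell\binom{2\ell-2}{\ell-1}\,\theta(k_1,\ldots,k_n).
\end{equation}
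\end{prop}

\begin{proof}
Here $\mu=4g-4$. We first determine the monomials of $\Phi_W$ with $\delta\leq2g$. All their factors are nontrivial, and each has $\delta_J\geq2+\mu_J/2$. Indeed, this follows from~\eqref{eq:b1} if $r\geq2$, while~\eqref{eq:b2} reads $\delta_J\geq1+|J|+\mu_J$ if $r=1$. A partition with two or more blocks would then give $\delta\geq4+\mu/2>2g$, so only $\Psi_W$ matters. In $\Psi_W$, the monomials with $r=1$ have $\delta\geq n+4g-3=2g+\ell-1>2g$. The others have $r\geq2$ and, by~\eqref{eq:b1}, $e\geq\ell$. As $\delta=e+r-n$, the only ones which contribute are those with $r=2$ and $e=\ell$.

By~\eqref{eq:comm}, the part of $\Psi_W$ with $e=\ell$ is the joint cumulant of the traces $\Tr\Gamma^{2k_f}$, where $\Gamma=[D,T^*]+[T,D^*]$. This matrix is Hermitian, with zero diagonal and with $\Gamma_{ij}=(\bar\lambda_j-\bar\lambda_i)T_{ij}$ for $i<j$. Hence $\Ex\,\Gamma_{ij}\Gamma_{i'j'}=\delta_{ij'}\delta_{ji'}|\lambda_i-\lambda_j|^2$. By Wick's formula, the cumulant is
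\[
 \sum_H\ \sum_c\ \prod_{\text{edges }vv'\text{ of }H}|\lambda_{c(v)}-\lambda_{c(v')}|^2,
\]
where $H$ runs over the connected orientable gluings of the undirected polygons, and $c$ over all colourings of the vertices of $H$ by $[K]$. The term of $H$ vanishes if $H$ has a loop. Otherwise it expands into monomials with one power sum per vertex. The part with $r=2$ is therefore $\theta(k_1,\ldots,k_n)$ times
\[
 \sum_{i',j'\in[K]}|\lambda_{i'}-\lambda_{j'}|^{2\ell}
 =\sum_{i,j=0}^\ell(-1)^{i+j}\binom\ell i\binom\ell j\,P_{ij}\,P_{\ell-i,\ell-j}.
\]

The gluings of $W$ of genus $g$ have $\ell$ vertices, so we need the coefficient of $N^{\ell-1}$ in~\eqref{eq:ginibre}. By~\eqref{eq:top} and~\eqref{eq:two}, the monomial $P_{ij}P_{\ell-i,\ell-j}$ contributes
\[
 \max\big(i(\ell-j),\,j(\ell-i)\big)=\ell i+\ell j-ij-\ell\min(i,j).
\]
Since $\ell\geq2$, the alternating binomial sum kills the first three terms. For the last one we write $\min(i,j)=\sum_{h=1}^\ell\mathbf 1_{i\geq h}\mathbf 1_{j\geq h}$ and use $\sum_{i\geq h}(-1)^i\binom\ell i=(-1)^h\binom{\ell-1}{h-1}$. We obtain
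\[
 -\ell\sum_{h=1}^\ell\binom{\ell-1}{h-1}^2=-\ell\binom{2\ell-2}{\ell-1},
\]
which proves~\eqref{eq:extremal}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:sharp}]
Up to rotation of the words, $[a,b]^2=2(abab-aabb)$. So for $g=n=1$, equation~\eqref{eq:counter} gives $\alpha_1([a,b]^2)=-2$.

In the other cases, Proposition~\ref{prop:extremal} applies and it suffices to check that $\theta(2g-1,1,\ldots,1)>0$. Glue the opposite sides of a polygon with $4g-2$ sides. This identifies the corner $i$ with the corner $i+2g$ modulo $4g-2$. Since $\gcd(2g,4g-2)=2$, there are two vertices, formed by the even and by the odd corners, and there is no loop. Replacing one edge by $n$ parallel edges adds $n-1$ faces of degree $2$. This completes the proof of Theorem~\ref{thm:order}.
\end{proof}

\begin{rem}
As a check, listing the $24$ gluings in each case gives $\alpha_1(abab,abab)=2$, $\alpha_1(abab,aabb)=12$ and $\alpha_1(aabb,aabb)=20$. Thus $\alpha_1([a,b]^2,[a,b]^2)=4(2-24+20)=-8$. This agrees with~\eqref{eq:extremal} for $\ell=2$ and $\theta(1,1)=2$.
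\end{rem}

\section{Conclusion}

We have seen that the formula and the symmetry of~\cite[Theorem~1]{BEL26} come from accessibility and planarity alone, and do not require directed inner faces. In positive genus the symmetry is replaced by the relation~\eqref{eq:exchange} and by the vanishing of iterated differences beyond an optimal order.

Some questions remain open. In positive genus, Theorem~\ref{thm:ginibre} gives each number $\alpha_g(W)$ as a finite sum, but we have no generating function as compact as~\eqref{eq:planar}. We have shown that the bound in Theorem~\ref{thm:order} is attained for every $g\geq1$ and $n\geq1$, but we have not found the least genus of nonvanishing for each individual sequence $(m_f)$. Finally, our proofs are not bijective. It would be interesting to explain by a bijection why accessible and co-accessible vertices are equinumerous in every genus when the face words are prescribed.

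\end{document}
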